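\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\K}{\mathsf K}
\newcommand{\tK}{\widetilde{\mathsf K}}
\newcommand{\LL}{\mathsf L}
\newcommand{\g}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\nab}{\overline\nabla}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hdg}{Hdg}

\begin{document}

\title{$k$-Schur positivity for the nabla operator}
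\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $\nabla$ on the filtration of the symmetric function
space by the spans $\Lambda_t^{(k)}$ of $k$-bounded Hall-Littlewood
polynomials. We prove that its powers send a large family of functions, built
with vertex operators, to $k$-Schur positive functions up to an explicit sign.
The family contains the Schur functions of main hook-length at most $k$, the
$k$-bounded Hall-Littlewood polynomials, and the generalized Schur products of
rectangles of main hook-length at most $k$. It also contains the $k$-Schur
functions of rectangular shape, which proves a conjecture of Bergeron,
Descouens and Zabrocki. The property holds for every $k$-Schur function if and
only if $k\le3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ denote the algebra of symmetric functions over $\mathbb Q(q,t)$,
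and let $\widetilde H_\mu[X;q,t]$ be the modified Macdonald polynomials. Two
lines of work have grown out of their Schur positivity. The first concerns the
subspaces
\begin{equation}
\Lambda^{(k)}_t=\operatorname{span}\{H_\mu[X;t]:\mu_1\le k\}
\end{equation}
spanned by Hall-Littlewood polynomials. Lapointe and Morse \cite{LM1} used
vertex operators $B_\nu$ to construct a basis of $\Lambda^{(k)}_t$, the
$k$-Schur functions $s^{(k)}_\lambda[X;t]$. They proposed that the positivity
properties of Schur functions should refine to this basis. Their principal
conjectures are now theorems: the $k$-Schur functions are Schur positive
\cite{BMPS1,BMPS2}, they obey $k$-conjugation \cite{K2}, and Macdonald
polynomials are $k$-Schur positive \cite{K3,BGSX}.

The second line concerns the operator
\begin{equation}
\nabla\widetilde H_\mu=q^{n(\mu')}t^{n(\mu)}\widetilde H_\mu .
\end{equation}
Bergeron, Garsia, Haiman and Tesler \cite{BGHT} conjectured that $\nabla$ sends
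Schur functions and Hall-Littlewood polynomials to Schur positive functions, up
to sign. This was proved for $e_n$ in \cite{H2} and for all Schur functions in
\cite{BHMPS}. For Hall-Littlewood polynomials see \cite{CM1,GKQZ}.

Here we join the two lines. The operator $\nab=\omega\nabla\omega$ preserves
$\Lambda^{(k)}_t$, since this space is spanned by the eigenfunctions
$\omega\widetilde H_\mu$ with $\mu_1\le k$. One may therefore ask for $k$-Schur
positivity. Bergeron, Descouens and Zabrocki \cite{BDZ} predicted from
experiments that it holds for the image of every $k$-Schur function of
rectangular shape.

Call a partition \emph{wide} if its smallest part is at least its length, and
\emph{tall} if its conjugate is wide. Every rectangle is wide or tall. Let
$\iota(\nu)$ count the cells $(i,j)$ of $\nu$ with $i>j$. Put
$C_\nu=\omega_tB_{\nu'}\omega_t$, where $\omega_t$ is $\omega$ followed by
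$t\mapsto1/t$. We consider the functions
\begin{equation}\label{word}
f=D_1\cdots D_m\,s_\lambda,\qquad
D_i=\begin{cases}B_{\nu^{(i)}}&\text{with $\nu^{(i)}$ wide, or}\\
C_{\nu^{(i)}}&\text{with $\nu^{(i)}$ tall.}\end{cases}
\end{equation}
The partition $\lambda$ is arbitrary, and the factors may come in any order.
Our main result (Theorem~\ref{main}) says that if $\lambda$ and the $\nu^{(i)}$
have main hook-length at most $k$, then for every $r\ge1$
\begin{equation}\label{positive}
(-1)^{\iota(\lambda)+\sum_i\iota(\nu^{(i)})}\;\nab^{\,r}f
=\sum_{\mu_1\le k}c_\mu(q,t)\,s^{(k)}_\mu[X;t],\qquad
c_\mu(q,t)\in\mathbb N[q^{\pm1},t^{\pm1}].
\end{equation}

The case $m=0$ strengthens the Schur positivity of \cite{BHMPS}. The cases in
which all the shapes are rows, or all are columns, strengthen the Schur
positivity in the compositional shuffle theorem \cite{CM1}. The family
\eqref{word} also contains the generalized Schur product $\mathcal H_S$ of every
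dominant sequence of rectangles. For these products in general we know of no
earlier proof even of Schur positivity.

For the $k$-Schur functions themselves we obtain the following
(Theorems~\ref{kschur} and \ref{three}). If $\lambda$ is the union of any number
of $k$-rectangles with one partition of main hook-length at most $k$, then
\begin{equation}\label{ks}
\pm\nab^{\,r}s^{(k)}_\lambda[X;t]\quad\text{is $k$-Schur positive for all }r\ge1 .
\end{equation}
This covers all rectangles, and so proves the prediction of \cite{BDZ}.
Moreover, \eqref{ks} holds for every $k$-bounded $\lambda$ exactly when $k\le3$.
For $k\ge4$ we do not determine all the $\lambda$ that satisfy it, and we give no
combinatorial formula for the $c_\mu(q,t)$.

The proof realizes the sign in \eqref{positive} as a homological degree, in the
spirit of a proposal of Carlsson and Mellit \cite{CM2}. We single out a class of
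complexes of $\C[y_1,\dots,y_n]\rtimes S_n$-modules, modelled on the exotic
$t$-structure of \cite{A}, and show that the operators in \eqref{word} preserve
it. For this the $B_\nu$ are read as Hecke correspondences, as in
\cite{CW,K2}. We then show that each such complex gives a single sheaf on the
Hilbert scheme, whose sections form a module to which the positivity criterion
of \cite{K3,BGSX} applies.

Section~\ref{defs} fixes notation and lists the results that we quote. The
vertex operators are treated in Section~\ref{vertex}, and the geometry in
Sections~\ref{commuting} and \ref{hilb}. Section~\ref{irred} contains the
applications. A vanishing theorem needed in Section~\ref{commuting} is proved in
the Appendix, which is followed by two small tables.

\section{Definitions}\label{defs}

\subsection{Partitions}
The cells of $\lambda$ are the pairs $(i,j)$ with $1\le j\le\lambda_i$. We write
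$\ell(\lambda)$ for the length, $\lambda'$ for the conjugate and $\le$ for the
dominance order, and we set $n(\lambda)=\sum(i-1)\lambda_i$. The main
hook-length is $h_M(\lambda)=\lambda_1+\ell(\lambda)-1$. If $d(\lambda)$ is the
number of diagonal cells, then
\begin{equation}\label{cells}
\iota(\lambda)+\iota(\lambda')+d(\lambda)=|\lambda| .
\end{equation}
A wide partition $\nu$ of length $\ell$ has $d(\nu)=\ell$ and
$\iota(\nu)=\binom\ell2$. A partition is $k$-bounded if $\lambda_1\le k$, and the
$k$-rectangles are the partitions $(a^{k+1-a})$, $1\le a\le k$.

\subsection{Symmetric functions}
Let $s_\gamma$ be the Jacobi-Trudi determinant of an integer sequence $\gamma$.
Jing's operators are given by
\begin{equation}\label{jing}
B_a\,s_\lambda=\sum_{\rho}t^{|\lambda/\rho|}\,s_{(a+|\lambda/\rho|,\,\rho)},
\end{equation}
summed over the $\rho$ for which $\lambda/\rho$ is a horizontal strip. Put
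$B^\gamma=B_{\gamma_1}\cdots B_{\gamma_\ell}$, so that
$H_\mu[X;t]=B^\mu\cdot1$. For a set $E$ of pairs $i<j$ in $\{1,\dots,\ell\}$, let
$\gamma+E=\gamma+\sum_{(i,j)\in E}(\epsilon_i-\epsilon_j)$. The operator of a
partition $\nu$ of length $\ell$ is \cite{SZ,LM1}
\begin{equation}\label{Bnu}
B_\nu=\sum_E(-t)^{|E|}B^{\nu+E}.
\end{equation}
A sequence $S=(\nu^{(1)},\dots,\nu^{(m)})$ has the generalized Schur product
$\mathcal H_S=B_{\nu^{(1)}}\cdots B_{\nu^{(m)}}\cdot1$. It is dominant if its
concatenation is a partition.

The $k$-Schur functions of \cite{LM1} agree with those of \cite{BMPS1}, by
\cite{BMPS2}. A function is \emph{$k$-Schur positive} if its coefficients in this
basis lie in $\mathbb N[q^{\pm1},t^{\pm1}]$. Let $R$ be a $k$-rectangle, let
$\lambda^{\omega_k}$ be the $k$-conjugate of $\lambda$, and write $t^*$ for an
unspecified power of $t$. By \cite{LM2} and \cite{K2} respectively,
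\begin{equation}\label{rect}
B_R\,s^{(k)}_\lambda=t^*s^{(k)}_{\lambda\cup R},\qquad
\omega_t\,s^{(k)}_\lambda=t^*s^{(k)}_{\lambda^{\omega_k}} .
\end{equation}

\subsection{Modules}
Let $A=A_n=\C[y]\rtimes S_n$, where $y=(y_1,\dots,y_n)$ and $\deg y_i=1$. The
anti-involution that fixes the $y_i$ and inverts permutations identifies left
and right modules, and makes the dual $M^*$ a module. Let $\LL_\lambda$ be the
irreducible $S_n$-module with $y$ acting by zero, and let $P_\lambda=Ae_\lambda$
be its projective cover.

Let $\mathcal D_n$ be the derived category of graded $A$-modules with
finite-dimensional total homology. The degrees of a complex are homological
unless stated otherwise, and $[1]$ raises them by one. The alternating sum of
the graded Frobenius characters is $\ch M$. We put $M^\dagger=M^*\otimes\sgn$,
so that $\ch M^\dagger=\omega_t\ch M$. A complex is \emph{built from} a
collection if it is an iterated extension of members of the collection. Here,
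and in isomorphisms, shifts of the internal grading are suppressed.

Let $\tK_\mu$ be the largest quotient of $P_\mu$ whose composition factors
$\LL_\lambda$ all have $\lambda\ge\mu$. Let $\K_\mu$ be the largest such quotient
in which $\LL_\mu$ occurs once. List the partitions of $n$ as
$\mu^1,\mu^2,\dots$, increasing in a linear extension of dominance. Let $J_i$ be
the ideal of $A$ generated by $e_{\mu^1},\dots,e_{\mu^i}$. We quote the following
from \cite{K0,K1}, and (K5) from \cite{GP}.
\begin{itemize}
\item[(K1)] $\ch\K_\mu=H_\mu[X;t]$. The dual $\K_\mu^*$ is the Garsia-Procesi
ring $R_\mu$, the quotient of $\C[y]$ that gives the cohomology of the Springer
fiber of type $\mu$.
\item[(K2)] $E_\mu=\operatorname{End}\tK_\mu$ is a polynomial ring in $\ell(\mu)$
variables, $\tK_\mu$ is free over it, and $\K_\mu=\tK_\mu\otimes_{E_\mu}\C$.
\item[(K3)] $\K_\mu\otimes^L_A\tK_\nu$ is $\C$ if $\mu=\nu$, and is zero
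otherwise.
\item[(K4)] For $\mu=\mu^i$ we have $(A/J_{i-1})e_\mu=\tK_\mu$, and
$J_i/J_{i-1}\cong\tK_\mu\otimes_{E_\mu}\tK_\mu$ as bimodules.
\item[(K5)] The restriction of $\K_\mu$ to $A_{n-1}\otimes\C[y_n]$ is built from
modules $\K_\nu$ on which $y_n$ acts by zero.
\end{itemize}
The passage from modules to $k$-Schur functions is the following theorem.

\begin{theorem}[{\cite[Corollary B]{K3}, \cite{BGSX}}]\label{criterion}
Let $M$ be a finite-dimensional graded $A$-module. If every $\LL_\lambda$ that
occurs in $\Tor^{\C[y]}(M,\C)$ has $\lambda_1\le k$, then $\ch M$ is $k$-Schur
positive.
\end{theorem}

\section{Vertex operators}\label{vertex}

\subsection{Balanced complexes}
For $M\in\mathcal D_n$ put
\begin{gather*}
\supp M=\{\mu:\K_\mu\otimes_A^LM\ne0\},\\
w(M)=\max\{j:\Tor^A_j(\K_\mu,M)\ne0\text{ for some }\mu\},\qquad
v(M)=w(M^\dagger)-n .
\end{gather*}
By (K2) and (K3), $\supp\K_\mu=\{\mu\}$ and $w(\K_\mu)=\ell(\mu)$. The shift
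$[1]$ raises $w$ by one and lowers $v$ by one. Upper bounds on $w$ and $v$ pass
to extensions and to direct summands. Let $M\circ\LL_1\in\mathcal D_{n+1}$ be the
complex induced from $M\boxtimes\LL_1$.

\begin{property}\label{basic}
Let $M\in\mathcal D_n$.
\begin{itemize}
\item[(a)] $M$ is built from complexes $\K_\mu[j]$ with $\mu\in\supp M$ and
$j+\ell(\mu)\le w(M)$.
\item[(b)] Let $I$ be a lower order ideal for dominance. Then
$\supp M\subseteq I$ if and only if every $\LL_\lambda$ in $\Tor^{\C[y]}(M,\C)$
has $\lambda\in I$. This holds for $M$ if and only if it holds for $M^\dagger$.
\item[(c)] $w(M\circ\LL_1)\le w(M)+1$ and $v(M\circ\LL_1)\le v(M)$.
\end{itemize}
\end{property}

\begin{proof}
(a) By (K4), $M$ is built from the complexes $\tK_\mu\otimes_{E_\mu}M_\mu$, where
$M_\mu=\tK_\mu\otimes_A^LM$ has finite-dimensional homology. We have
$\C\otimes^L_{E_\mu}M_\mu=\K_\mu\otimes_A^LM$. If $M_\mu\ne0$, the top degree of
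this complex exceeds that of $M_\mu$ by exactly $\ell(\mu)$. Now filter $M_\mu$
by its homology modules, and these by copies of $\C$.

(b) The groups $\Tor^{\C[y]}(M,\C)$ list the terms $P_\lambda$ of a minimal
projective resolution of $M$. If all of these have $\lambda\in I$ and
$\mu\notin I$, then $\K_\mu\otimes_AP_\lambda=0$ for every term, so
$\mu\notin\supp M$. Conversely, by (K2) and (K4), $\K_\mu$ has a resolution by
modules $P_\lambda$ with $\lambda\le\mu$, and we apply (a). The last claim holds
because the Koszul complex gives
$\Tor_j^{\C[y]}(M^\dagger,\C)=\Tor_{n-j}^{\C[y]}(M,\C)^*$.

(c) By Frobenius reciprocity and (K5), $\K_\mu\otimes^L(M\circ\LL_1)$ is built
from complexes $(\K_\nu\otimes^LM)\otimes(\C\otimes^L_{\C[y_{n+1}]}\C)$. This
gives the first bound. The second follows because
$(M\circ\LL_1)^\dagger=M^\dagger\circ\LL_1$.
\end{proof}

\begin{definition}
A complex $M\in\mathcal D_n$ is \emph{balanced of rank $d$} if
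\begin{equation}
w(M)\le d,\qquad v(M)\le0,\qquad \ell(\mu)\ge d\ \text{ for all }\mu\in\supp M .
\end{equation}
It is \emph{$k$-bounded} if every partition in $\supp M$ is $k$-bounded.
\end{definition}

Both conditions on the support define lower order ideals. Property~\ref{basic}(b)
and the definitions therefore give:

\begin{property}\label{dual}
If $M\in\mathcal D_n$ is balanced of rank $d$, then so is $M^\dagger[d-n]$. If
$M$ is $k$-bounded, then so is $M^\dagger$.
\end{property}

\subsection{The functors $\BB_\nu$}
Fix a bound $n_0$ for all the degrees $n$ that will occur, and let $V=\C^N$ with
$N>n_0^2+n_0$. Let $\mathbf G$ be the group of matrices in $GL_N(\C[[z]])$ with
constant determinant, extended by loop rotation. Send an $A_n$-module $M$ to
$(V^{\otimes n}\otimes M)^{S_n}$, where $uz^r$ acts by $\sum_iu^{(i)}y_i^r$.
This is an equivalence onto the representations of $\mathbf G$ whose composition
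factors are the $S_\lambda V$ with $|\lambda|=n$ \cite{FKM}. It preserves all Ext
groups. Indeed, these $\lambda$ form a lower order ideal of dominant weights, and
graded $\mathfrak{sl}_N[z]$-modules form an affine highest weight category
\cite{CI,Kl}. We thus regard $\mathcal D_n$ as a full subcategory of the derived
category of $\mathbf G$-modules. Then $\LL_\lambda=S_\lambda V$ and
$M\circ\LL_1=V\otimes M$.

A $\mathbf G$-module $M$ defines an equivariant bundle $\underline M$ on the
affine Grassmannian of lattices $L$ in $V((z))$. For example
$\underline V=L/zL$. Let $L_0=V[[z]]$, and let $\mathrm{Gr}_\ell$ be the
Grassmannian of lattices with $zL_0\subseteq L\subseteq L_0$ and
$\dim L_0/L=\ell$. For $\nu$ of length $\ell$ define
\begin{equation}
\BB_\nu M=R\Gamma\bigl(\mathrm{Gr}_\ell,\;S_\nu(L_0/L)\otimes\underline M\bigr).
\end{equation}
On $\mathrm{Gr}_1$, with $Q=L_0/L$ and $U=L/zL_0$, there are exact sequences
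\begin{equation}\label{taut}
0\to U\to V\otimes\cO\to Q\to0,\qquad
0\to Q\xrightarrow{\;z\;}\underline V\to U\to0 .
\end{equation}
Let $a\ge1$. By \eqref{taut} and Bott's theorem, $\BB_a\LL_\lambda$ is built from
the straightened terms of \eqref{jing}, in cohomological degrees at most
$\ell(\lambda)$. So $\BB_a$ maps $\mathcal D_n$ to $\mathcal D_{n+a}$, and
$\ch\BB_aM=B_a\ch M$.

Let $Y_\ell$ be the smooth variety of chains of lattices
$L_0\supset L_1\supset\dots\supset L_\ell$ whose quotients $Q_i=L_{i-1}/L_i$ are
lines. With $Q^\gamma=\bigotimes Q_i^{\gamma_i}$ and $\underline M$ taken at
$L_\ell$, we have
\[
\BB^\gamma M:=\BB_{\gamma_1}\cdots\BB_{\gamma_\ell}M
=R\Gamma(Y_\ell,Q^\gamma\otimes\underline M).
\]
The locus $F\subset Y_\ell$ where $zL_0\subseteq L_\ell$ is the bundle of complete
flags in $L_0/L_\ell$ over $\mathrm{Gr}_\ell$, and has codimension $\binom\ell2$.
It is the zero scheme of $z$, viewed as a section of the bundle of strictly
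triangular endomorphisms of $L_0/L_\ell$. The Koszul resolution of $\cO_F$ shows
that
\begin{equation}\label{koszul}
R\Gamma(F,Q^\gamma\otimes\underline M)\quad\text{is built from the complexes}\quad
\BB^{\gamma+E}M\,[\,|E|\,],
\end{equation}
each taken once, with internal degree raised by $|E|$. Put
$\nu^\circ_i=\nu_{\ell+1-i}-\ell-1+2i$. Bott's theorem on the fibers of $F$ gives
\begin{equation}\label{bott}
R\Gamma(F,Q^\nu\otimes\underline M)=\BB_\nu M,\qquad
R\Gamma(F,Q^{\nu^\circ}\otimes\underline M)=\BB_\nu M\bigl[-\tbinom\ell2\bigr].
\end{equation}
Adding $E$ lowers the $i$-th entry by at most $i-1$. So when $\nu$ is wide, all
the entries of $\nu+E$ and of $\nu^\circ+E$ are positive. This is the reason for
the hypothesis in \eqref{word}. For such $\nu$, \eqref{Bnu} gives
$\ch\BB_\nu M=B_\nu\ch M$.

\begin{lemma}\label{create}
For a partition $\mu$ we have $\BB^\mu\C\cong\K_\mu$ and
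$\BB_1\K_\mu^\dagger\cong\K_{\mu\cup(1)}^\dagger$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(\mu)$, and let $\widetilde{\mathcal N}_\ell$ be the Springer
resolution for $\mathfrak{gl}_\ell$. Then $Y_\ell$ is the quotient by $GL_\ell$
of the open subset of
$\widetilde{\mathcal N}_\ell\times\operatorname{Hom}(V,\C^\ell)$ where the image
of $V$ generates $\C^\ell$ under the nilpotent matrix. The complement has
codimension greater than $N-\ell$, and $\BB^\mu\C$ lies in cohomological degrees
at most $n_0^2<N-\ell$. So the complement does not affect the cohomology, which
as an $A$-module is
\[
\bigl(H^\bullet(\widetilde{\mathcal N}_\ell,Q^\mu)\otimes
(\C^{\ell*})^{\otimes n}\bigr)^{GL_\ell}.
\]
Here $y_i$ acts by the nilpotent matrix on the $i$-th factor. By \cite{Br}, the
higher cohomology of $Q^\mu$ vanishes, and its sections are generated in degree
zero over the functions on the nilpotent cone. The first fundamental theorem of
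invariant theory now shows that $\BB^\mu\C$ is a quotient of $P_\mu$. Its
character is $H_\mu[X;t]$. It is therefore a quotient of $\K_\mu$, and it equals
$\K_\mu$ by (K1).

Next, $\K_\mu^\dagger$ is the largest module with socle $\LL_{\mu'}$ whose other
factors are smaller than $\mu'$. Thus it is a dual local Weyl module. By
\cite{CL} it is the space of sections of $\det(L_0/L)$ on the Schubert variety
$\overline{\mathrm{Gr}}{}^{\mu'}$, and this line bundle has no higher cohomology
\cite{Ku}. Hence $\BB_1\K_\mu^\dagger$ is the cohomology of $\det(L_0/L)$ on the
convolution of $\mathrm{Gr}_1$ with $\overline{\mathrm{Gr}}{}^{\mu'}$. The
convolution maps birationally onto $\overline{\mathrm{Gr}}{}^{\mu'+\epsilon_1}$,
and both varieties have rational singularities \cite{Ku}.
\end{proof}

\begin{lemma}\label{left}
For $a\ge1$, the complex $\BB_a\K_\mu$ is built from complexes $\K_\kappa[-j]$
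with $j\ge0$, $\ell(\kappa)=\ell(\mu)+1$ and $\kappa_1\le\max(a,\mu_1)$.
Consequently $w(\BB_aM)\le w(M)+1$ for all $M$.
\end{lemma}

\begin{proof}
Let $1\le b<c$. The divisor $F\subset Y_2$ shows that $\BB^{(b,c)}M$ is built
from $\BB^{(b+1,c-1)}M$ and $R\Gamma(F,Q^{(b,c)}\otimes\underline M)$. The
latter vanishes if $c=b+1$. Otherwise it is $\BB_{(c-1,b+1)}M[-1]$ by
\eqref{bott}, and so by \eqref{koszul} it is built from $\BB^{(c-1,b+1)}M[-1]$
and $\BB^{(c,b)}M$.

Apply this to adjacent entries $\gamma_i<\gamma_{i+1}$ in $\BB^\gamma\C$,
starting from $\gamma=(a,\mu)$. The entries stay between $1$ and
$\max(a,\mu_1)$. Each step lowers $\sum\gamma_i^2$, or else keeps this sum and
lowers the number of increasing pairs. The process therefore ends with
partitions, to which Lemma~\ref{create} applies. The bound on $w$ follows from
Property~\ref{basic}(a).
\end{proof}

\begin{lemma}\label{right}
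For $a\ge1$ and all $M$ we have $v(\BB_aM)\le v(M)$.
\end{lemma}

\begin{proof}
By Property~\ref{basic}(a) for $M^\dagger$, the complex $M$ is built from
complexes $\K_\mu^\dagger[j]$ with $v(\K_\mu^\dagger[j])\le v(M)$. Since
$v(\K_\mu^\dagger)=\ell(\mu)-|\mu|$, Lemma~\ref{create} settles the case $a=1$.

Let $a\ge2$. The first sequence in \eqref{taut} resolves $Q^{a-1}$ by the bundles
$\operatorname{Sym}^{a-1-j}V\otimes\wedge^jU$, in degree $j$. The second resolves
$\wedge^jU$ by the bundles $Q^i\otimes\wedge^{j-i}\underline V$, in degree $i$.
Hence $\BB_aM$ is built from the complexes
\begin{equation}
\operatorname{Sym}^{a-1-j}V\otimes\BB_{1+i}\bigl(\wedge^{j-i}V\otimes M\bigr)[i+j],
\qquad0\le i\le j\le a-1 .
\end{equation}
Symmetric and exterior powers of $V$ are summands of tensor powers. So the terms
with $i<a-1$ have $v\le v(M)$, by Property~\ref{basic}(c) and induction on $a$.
The remaining term is $\BB_aM[2a-2]$. Therefore
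\[
v(\BB_aM)\le\max\bigl(v(M),\;v(\BB_aM)-2a+2\bigr),
\]
which forces $v(\BB_aM)\le v(M)$.
\end{proof}

\begin{proposition}\label{wide}
Let $\nu$ be wide of length $\ell$, and let $M$ be balanced of rank $d$. Then
$\BB_\nu M[-\iota(\nu)]$ is balanced of rank $d+\ell$. It is $k$-bounded if $M$
is $k$-bounded and $h_M(\nu)\le k$.
\end{proposition}

\begin{proof}
Recall that $\iota(\nu)=\binom\ell2$. By \eqref{koszul} and the first formula in
\eqref{bott}, our complex is built from complexes $\BB^{\nu+E}M[-j]$ with
$j\ge0$. The entries of $\nu+E$ lie between $1$ and $h_M(\nu)$. So
Lemma~\ref{left} and Property~\ref{basic}(a) give the bound on $w$ and both
conditions on the support. By the second formula in \eqref{bott}, the same
complex is built from complexes $\BB^{\nu^\circ+E}M[j]$ with $j\ge0$. So
Lemma~\ref{right} gives the bound on $v$.
\end{proof}

\begin{proposition}\label{model}
Let $f$ be as in \eqref{word}, with all main hook-lengths at most $k$. Then
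$(-1)^{\iota(\lambda)+\sum\iota(\nu^{(i)})}f$ is the character of a $k$-bounded
balanced complex.
\end{proposition}

\begin{proof}
We first show that $\LL_\lambda[-\iota(\lambda)]$ is balanced of rank
$d=d(\lambda)$. The first $d$ rows of $\lambda$ form a wide partition $\nu$, and
$\LL_\nu=\BB_\nu\C$. So $w(\LL_\nu)\le d+\binom d2$ by Proposition~\ref{wide}.
As $\LL_\lambda$ is a summand of $V^{\otimes|\lambda/\nu|}\otimes\LL_\nu$, we get
\[
w(\LL_\lambda)\le d+\tbinom d2+|\lambda/\nu|=d+\iota(\lambda).
\]
The same bound for $\lambda'$, together with \eqref{cells}, gives
$v(\LL_\lambda[-\iota(\lambda)])\le0$.

For the support we use Property~\ref{basic}(b). The ungraded character of
$\Tor^{\C[y]}(\LL_\lambda,\C)=\LL_\lambda\otimes\wedge^\bullet\C^n$ is
$\sum c^\lambda_{\alpha\beta}\,s_\alpha s_{\beta'}$. Let $s_\kappa$ occur in one
of its terms. If $\ell(\alpha)<d$, then row $d$ of $\lambda/\alpha$ has at least
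$d$ cells, so $\beta_1\ge d$. In either case $\ell(\kappa)\ge d$. If
$\alpha_1=\lambda_1$, then $\ell(\beta)<\ell(\lambda)$. In either case
$\kappa_1\le\alpha_1+\ell(\beta)\le h_M(\lambda)$.

This settles $m=0$. A factor $B_\nu$ is handled by Proposition~\ref{wide}. For a
factor $C_\nu$, apply Property~\ref{dual}, then Proposition~\ref{wide} for
$\nu'$, and then Property~\ref{dual} again. With $\ell=\nu_1$, the total shift
has the parity of $|\nu|-\ell-\binom\ell2=\iota(\nu)$.
\end{proof}

\section{Commuting matrices}\label{commuting}

Let $G=GL_n$, $\g=\mathfrak{gl}_n$ and $O=\C[\g\times\g]$. The isospectral
commuting variety consists of the points $(\xi,\eta,x,y)$ where $\xi,\eta\in\g$
commute and have joint eigenvalues $(x_i,y_i)$. Let $\mathfrak X$ be its
normalization, and let $\mathcal R=\C[\mathfrak X]$. This ring is bigraded, with
$q$ recording the degree in $\xi,x$ and $t$ the degree in $\eta,y$. We quote two
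theorems of Ginzburg \cite{Gi}.
\begin{itemize}
\item[(G1)] $\mathfrak X$ is Gorenstein of dimension $n^2+n$.
\item[(G2)] $\mathcal R$ is the hypercohomology, concentrated in degree zero, of
the Koszul algebra of the section $[\xi,\eta]\in\mathfrak n$ on
$G\times_B(\mathfrak b\times\mathfrak b)$.
\end{itemize}

Let $\mathbb O_\mu$ be the nilpotent orbit of Jordan type $\mu$, and let $Z_\mu$
be the closure of the set of commuting pairs with $\xi\in\mathbb O_\mu$. Each
$Z_\mu$ is irreducible of dimension $n^2$. So $x_1,\dots,x_n$ is a regular
sequence in $\mathcal R$, and $\cS=\mathcal R/(x)$ is Gorenstein. It is a module
over $O\otimes A$. For a complex $M$ of $A$-modules, with $x$ acting by zero, put
\begin{equation}
\cE(M)=\cS\otimes^L_AM=\mathcal R\otimes^L_{\C[x,y]\rtimes S_n}M .
\end{equation}

At a generic point of $Z_\kappa$, each generalized eigenspace of $\eta$ is a
single Jordan block of $\xi$. Locally, $\mathfrak X$ factors according to these
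eigenspaces. Where $\xi$ is regular, $\mathfrak X$ is obtained simply by ordering
the eigenvalues of $\xi$, and the equations $x=0$ define a reduced subscheme.
Hence:
\begin{itemize}
\item[(G3)] At the geometric generic point of $Z_\kappa$, the module $\cS$ is
the ring of functions on an $S_n$-orbit in $\C^n$ with stabilizer $S_\kappa$.
\end{itemize}
This $A$-module is simple of dimension $\dim\K_\kappa$. It contains $\LL_\kappa$
once, and it contains $\LL_\mu$ only if $\mu\ge\kappa$.

By (G1), the dualizing module of $\cS$ is $\cS$ twisted by a character of $S_n$.
The character is trivial, by (G3) for $\kappa=(n)$. For $M\in\mathcal D_n$ we have
$\RHom_{\C[y]}(M,\C[y])=M^\dagger[-n]$, and so
\begin{equation}\label{selfdual}
\RHom_O(\cS,O)=\cS[-n^2],\qquad \RHom_O(\cE(M),O)=\cE(M^\dagger)[-n^2-n].
\end{equation}

We shall use the acyclicity lemma in the following form. Suppose that a complex
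of finitely generated free $O$-modules lies in degrees $0,\dots,c$, and that its
homology is supported in codimension at least $c$. Then it resolves a
Cohen-Macaulay module of codimension $c$, or the zero module.

\begin{lemma}\label{layers}
There is a filtration $0=\cS_0\subset\cS_1\subset\cdots$ of $\cS$ by
$O\otimes A$-submodules with the following property. For $\mu=\mu^i$, we have
$\cS_i/\cS_{i-1}\cong\mathcal M_\mu\otimes\K_\mu$ as bigraded $O[S_n]$-modules,
where $\mathcal M_\mu$ is a Cohen-Macaulay $O$-module with support $Z_\mu$.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde{\mathcal N}\to\mathcal N$ be the Springer resolution, and let
$\mathcal N_i=\mathbb O_{\mu^1}\cup\dots\cup\mathbb O_{\mu^i}$. For a smooth
$G$-variety $W$, an element $\eta\in\g$ defines a vector field on $W$. So we have
a Koszul algebra $\Omega_W^\bullet\otimes\C[\g]$, with $p$-forms in degree $p$,
whose differential is contraction with $\eta$.

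Choose a $G\times\C^*$-equivariant cubical hyperresolution \cite{GNPP} of the
diagram formed by the varieties $\mathcal N_i$ and $\pi^{-1}\mathcal N_i$. For
each such variety $Z$, let $\mathcal K(Z)$ be the hypercohomology of the Koszul
algebra on its hyperresolution. This is a bounded complex of bigraded
$O$-modules, with finitely generated homology supported on $\bigcup Z_\kappa$.
Its derived restriction to $\eta=0$ is the sum of Du Bois complexes
$\bigoplus_pR\Gamma(Z,\underline\Omega^p_Z)[p]$. By the graded Nakayama lemma,
quasi-isomorphisms can be checked at $\eta=0$. In particular
$\mathcal K(\widetilde{\mathcal N})$ can be computed on $\widetilde{\mathcal N}$
itself. The tangent bundle of $\widetilde{\mathcal N}=G\times_B\mathfrak n$ is an
extension of $\g/\mathfrak b$ by $\mathfrak n$. Imposing the equations
$\eta\in\mathfrak b$ first, we obtain the Koszul algebra of (G2) restricted to
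$x=0$. Hence $\mathcal K(\widetilde{\mathcal N})=\cS$.

Let $\mu=\mu^i$, and let $\cG_\mu$ be the fiber of
$\mathcal K(\mathcal N_i)\to\mathcal K(\mathcal N_{i-1})$. Take a log resolution
$W$ of $\overline{\mathbb O}_\mu$, with $W\setminus D=\mathbb O_\mu$. The
restriction of $\cG_\mu$ to $\eta=0$, and its Grothendieck dual on $\g$, are
\[
\bigoplus_pR\Gamma\bigl(\Omega_W^p(\log D)(-D)\bigr)[p]\qquad\text{and}\qquad
\bigoplus_pR\Gamma\bigl(\Omega_W^p(\log D)\bigr)[p].
\]
By Proposition~\ref{vanishing} of the Appendix, neither has homology in negative
degrees. Since $\dim\g=n^2$, the minimal free resolution of $\cG_\mu$ lies in
degrees $0,\dots,n^2$. By the acyclicity lemma, $\cG_\mu$ is a Cohen-Macaulay
module of dimension $n^2$. Over $\mathbb O_\mu$ it is the structure sheaf of
$Z_\mu$.

Let $\widetilde\cG_\mu$ be the fiber of
$\mathcal K(\pi^{-1}\mathcal N_i)\to\mathcal K(\pi^{-1}\mathcal N_{i-1})$. Lift
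$R_\mu$ to a graded $S_n$-submodule of $\C[y]$. Pullback along $\pi$ and
multiplication give a map
\begin{equation}\label{LH}
\cG_\mu\otimes R_\mu\longrightarrow\widetilde\cG_\mu .
\end{equation}
At $\eta=0$, the elements $y_j\in\mathcal K(\widetilde{\mathcal N})$ become the
Chern classes in $H^1(\Omega^1)$ of the tautological line bundles, up to a common
scalar. By (K1) and the Leray-Hirsch theorem, the classes in $R_\mu$ split
$R\pi_*\mathbb Q$ over $\mathbb O_\mu$. Extend this splitting by zero and apply
the functor $\Hdg$ of the Appendix. The result is \eqref{LH} at $\eta=0$. So
\eqref{LH} is an isomorphism.

Thus $\cS$ has a filtration with Cohen-Macaulay layers $\cG_\mu\otimes R_\mu$,
the layer of $\mu^1$ being a quotient. At the generic point of $Z_\kappa$, the
layer of $\kappa$ already accounts for the whole length given by (G3). So
$\cG_\mu$ is supported on $Z_\mu$ alone. The filtration is therefore the
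filtration by supports, and is stable under $A$. The submodule
$\cG_\mu\otimes1$ is generically spanned by $1\in\cS$, so $S_n$ fixes it, and
\eqref{LH} is $S_n$-equivariant. Now apply $\operatorname{Ext}_O^{n^2}(-,O)$, and
use \eqref{selfdual} and $R_\mu^*=\K_\mu$.
\end{proof}

\begin{lemma}\label{weyl}
We have $\cE(\tK_\mu)\cong\mathcal M_\mu$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that $\cE(J_i)\to\cS$ is a quasi-isomorphism onto
$\cS_i$. Assume this for $i-1$, so that $\cE(A/J_{i-1})=\cS/\cS_{i-1}$, and let
$\mu=\mu^i$. By (K4), $\cE(\tK_\mu)=(\cS/\cS_{i-1})e_\mu$. This is
$\mathcal M_\mu$, since $\LL_\mu$ occurs once in $\K_\mu$, in degree zero, and
does not occur in the later $\K_\kappa$.

By (K2) and (K4), $\cE(J_i/J_{i-1})\cong\mathcal M_\mu\otimes\K_\mu$ as a
bigraded $O$-module. It is supported on $Z_\mu$, so its map to $\cS/\cS_{i-1}$
lands in $\cS_i/\cS_{i-1}$. At the generic point of $Z_\mu$ this map is
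surjective by (G3), and hence bijective. It is therefore injective, because its
source is Cohen-Macaulay. The two modules have the same Hilbert series by
Lemma~\ref{layers}, so the map is an isomorphism.
\end{proof}

\begin{proposition}\label{sheaf}
If $M$ is balanced, then $\cE(M)$ has homology only in degree zero. Its support
is contained in the union of the $Z_\mu$ with $\mu\in\supp M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{weyl} and (K2), $\cE(\K_\mu)$ has a free resolution in degrees at
most $n^2+\ell(\mu)$. It is supported on the pairs in $Z_\mu$ with $\eta$
nilpotent. The commuting nilpotent pairs with $\xi\in\mathbb O_\kappa$ form a
variety of dimension $n^2-\ell(\kappa)$, and $\kappa\le\mu$ implies
$\ell(\kappa)\ge\ell(\mu)$.

Let $M$ have rank $d$. By Property~\ref{basic}(a), the support of $\cE(M)$ is as
stated and has codimension at least $n^2+d$, and the minimal free resolution of
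$\cE(M)$ lies in degrees at most $n^2+d$. In the same way, the resolution of
$\cE(M^\dagger)$ lies in degrees at most $n^2+n$. By \eqref{selfdual}, that of
$\cE(M)$ then lies in nonnegative degrees. The acyclicity lemma completes the
proof.
\end{proof}

\section{$k$-Schur positivity}\label{hilb}

Let $\mathrm{Hilb}$ be the Hilbert scheme of $n$ points in the plane, with
tautological bundle $\mathcal B$ and $\cO(1)=\det\mathcal B$. It is the quotient
by $G$ of the variety of commuting pairs with a cyclic vector. Let
$\mathfrak X^\circ\subset\mathfrak X\times\C^n$ be the open set where the vector
is cyclic. We quote the following from \cite{H1,H2}, and (H3) from \cite{BL}.
\begin{itemize}
\item[(H1)] The isospectral Hilbert scheme is normal, and so equals
$\mathfrak X^\circ/G$. Thus $\mathcal R$ descends to the Procesi bundle $\cP$.
This bundle is a quotient of $\mathcal B^{\otimes n}$, and
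$\cP^*(1)\cong\cP\otimes\sgn$.
\item[(H2)] The functor $\Phi=R\Gamma(\cP\otimes-)$ is an equivalence onto the
derived category of $\C[x,y]\rtimes S_n$-modules, with inverse
$\cP^*\otimes^L_{\C[x,y]\rtimes S_n}-$. On bigraded characters, tensoring with
$\cO(1)$ acts as $\nabla$.
\item[(H3)] $H^i(\mathrm{Hilb},\cP\otimes\cP^*(r))=0$ for $i>0$ and $r\ge0$.
\end{itemize}

\begin{lemma}\label{invariants}
Let $T=(\C^{n*})^{\otimes n}\otimes\det$. Then
$\Gamma(\cP\otimes\cP)\cong(T\otimes\mathcal R)^G$, compatibly with the action of
$\C[x,y]\rtimes S_n$ on the second factors.
\end{lemma}

\begin{proof}
By (H1), $\cP\cong\cP^*(1)$ is a subbundle of the bundle associated with $T$. So
$\Gamma(\cP\otimes\cP)$ consists of the equivariant maps $\mathfrak X^\circ\to T$
with values in this subbundle. At a pair with $n$ distinct joint eigenvalues, the
subbundle is the space of vectors fixed by the torus that centralizes the pair.
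This torus acts transitively on the cyclic vectors. Hence an equivariant map has
values in the subbundle exactly when it does not depend on the cyclic vector.
Such a map is defined on the open subset of $\mathfrak X$ where a cyclic vector
exists. This subset contains the pairs with $\xi$ or $\eta$ regular, so its
complement has codimension at least two. As $\mathfrak X$ is normal, the map
extends to all of $\mathfrak X$.
\end{proof}

\begin{theorem}\label{main}
Let $f$ be as in \eqref{word}, and suppose that $\lambda$ and all the $\nu^{(i)}$
have main hook-length at most $k$. Then
$(-1)^{\iota(\lambda)+\sum\iota(\nu^{(i)})}\,\nab^{\,r}f$ is $k$-Schur positive
for every $r\ge1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{model}, it suffices to show that $\nab^{\,r}\ch M$ is
$k$-Schur positive when $M$ is balanced and $k$-bounded. Let
$\cF=\cP\otimes^L_{\C[x,y]\rtimes S_n}M$. This is the descent of $\cE(M)$ to
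$\mathrm{Hilb}$. By Proposition~\ref{sheaf} it is a sheaf, supported on nilpotent
pairs with $\xi^k=0$. By (H1) and (H2), $\cF=\Phi^{-1}(M\otimes\sgn)(1)$. So the
complex
\[
N_r=\Phi\bigl(\cF(r-1)\bigr)
\]
has finite-dimensional homology, and $\ch(N_r\otimes\sgn)=\nab^{\,r}\ch M$.

We claim that $N_r$ is a module. By (H3) and Lemma~\ref{invariants},
\[
N_1=\Gamma(\cP\otimes\cP)\otimes^LM=\bigl(T\otimes\cE(M)\bigr)^G,
\]
which lies in degree zero. By (H2) and (H3),
$N_r=\Gamma(\cP\otimes\cP^*(r-1))\otimes^LN_1$, so $N_r$ has no homology in
negative degrees. Being the cohomology of a sheaf, it has none in positive
degrees. This proves the claim.

It remains to check the hypothesis of Theorem~\ref{criterion}. We have
\begin{equation}\label{tor}
N_r\otimes^L_{\C[y]}\C=R\Gamma\bigl((\cP/y\cP)\otimes^L\cF(r-1)\bigr).
\end{equation}
The sheaf $\cP/y\cP$ is Cohen-Macaulay. By (G3), with the two matrices exchanged,
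its $\LL_\rho$-isotypic part is supported where $\eta$ is nilpotent of type at
most $\rho$. At such a point the cokernel of $\eta$ has dimension at least
$\ell(\rho)$. On the support of $\cF$, this cokernel is a cyclic
$\C[\xi]/(\xi^k)$-module, and so has dimension at most $k$. Hence $\LL_\rho$
occurs in \eqref{tor} only if $\ell(\rho)\le k$. Each component of
$N_r\otimes\sgn$ of fixed degree in $x$ is a direct summand as an $A$-module, and
Theorem~\ref{criterion} applies to it.
\end{proof}

\section{Irreducibility and $k$-conjugation}\label{irred}

We first treat the generalized Schur products of rectangles.

\begin{theorem}\label{products}
Let $S=(R^{(1)},\dots,R^{(m)})$ be a dominant sequence of rectangles of main
hook-length at most $k$. Then $(-1)^{\sum\iota(R^{(i)})}\,\nab^{\,r}\mathcal H_S$
is $k$-Schur positive for every $r\ge1$.
\end{theorem}

\begin{proof}
By \cite{SW,Sh}, $\mathcal H_S$ does not depend on the choice of dominant order,
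and $\omega_t\mathcal H_S=t^*\mathcal H_{S'}$, where $S'$ lists the conjugate
rectangles in a dominant order. Let $R$ be a rectangle of $S$ with the longest
side. If that side is its width, then $R$ is wide and may be listed first, so
$\mathcal H_S=B_R\,\mathcal H_{S\setminus R}$. Otherwise $R$ is tall, and the
same argument for $S'$ gives $\mathcal H_S=t^*C_R\,\mathcal H_{S\setminus R}$. By
induction, $\mathcal H_S$ has the form \eqref{word} up to a power of $t$.
\end{proof}

Next, let $R$ be a tall $k$-rectangle. By \eqref{rect}, $C_Rs^{(k)}_\lambda$ is a
single $k$-Schur function times a power of $t$. At $t=1$, both $C_R$ and $B_R$
are multiplication by $s_R$, and this identifies the function:
\begin{equation}\label{Crect}
C_R\,s^{(k)}_\lambda=t^*s^{(k)}_{\lambda\cup R}.
\end{equation}

\begin{theorem}\label{kschur}
Let $\lambda=\mu\cup R^{(1)}\cup\dots\cup R^{(m)}$, where $h_M(\mu)\le k$ and the
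$R^{(i)}$ are $k$-rectangles. Then
$(-1)^{\iota(\mu)+\sum\iota(R^{(i)})}\,\nab^{\,r}s^{(k)}_\lambda[X;t]$ is
$k$-Schur positive for every $r\ge1$. Moreover,
\begin{equation}\label{bdz}
(-1)^{\iota(\mu')+\sum\iota({R^{(i)}}')}\,\nabla^rs^{(k)}_\lambda[X;1/t]\ \in\
\sum_\kappa\mathbb N[q^{\pm1},t^{\pm1}]\;s^{(k)}_\kappa[X;1/t].
\end{equation}
In particular, this holds for every rectangle $\lambda=(a^b)$ with $a\le k$.
\end{theorem}

\begin{proof}
We have $s^{(k)}_\mu=s_\mu$ when $h_M(\mu)\le k$ \cite{LM1}. By \eqref{rect} and
\eqref{Crect}, $s^{(k)}_\lambda$ has the form \eqref{word} up to a power of $t$.
This gives the first claim. The function $\omega_ts^{(k)}_\lambda$ has the same
form, with all the shapes conjugated. Apply Theorem~\ref{main} to it, then apply
$\omega$, and use $\omega s^{(k)}_\kappa[X;t]=t^*s^{(k)}_{\kappa^{\omega_k}}[X;1/t]$.
This gives \eqref{bdz}. Finally, $(a^b)$ is the union of copies of $(a^{k+1-a})$
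with one rectangle $(a^c)$, where $c\le k-a$.
\end{proof}

Formula \eqref{bdz} for rectangles and $r=1$ is the prediction of \cite{BDZ},
with its sign supplied. That paper singles out $s^{(4)}_{2211}[X;1/t]$ as the
first $k$-Schur function to behave differently. Since
$(2,2,1,1)^{\omega_4}=(3,2,1)$, this is the first member of the family in the
next proof.

\begin{theorem}\label{three}
Property \eqref{ks} holds for all $k$-bounded $\lambda$ if and only if $k\le3$.
For $k\ge4$, neither $\nab s^{(k)}_{(k-1,2,1)}$ nor its negative is Schur
positive.
\end{theorem}

\begin{proof}
Removing all $k$-rectangles from $\lambda$ leaves an irreducible partition in the
sense of \cite{LM1}. For $k\le3$, the only one with main hook-length greater than
$k$ is $(2,1,1)$, for $k=3$. In that case
$s^{(3)}_{211}=s_{211}+ts_{31}=B_2s_{11}$. So for $k\le3$ every $k$-Schur
function has the form \eqref{word}, up to a power of $t$.

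Let $k\ge4$. The raising operator formula of \cite{BMPS1} gives
$s^{(k)}_{(k-1,2,1)}=s_{(k-1,2,1)}+t\,s_{(k,2)}$. At $t=1$ this is
\begin{equation}\label{example}
h_{k-1}(h_2h_1-h_3)+h_k(h_2-h_1^2).
\end{equation}
At $t=1$, the coefficient of the one-row Schur function in $\nab f$ is
multiplicative in $f$. For $f=h_n$ it is the polynomial $\mathrm{Cat}_n(q)$ that
counts Dyck paths by area \cite{GH,BGHT}. So its value on \eqref{example} is
\[
q\,\bigl(\mathrm{Cat}_k(q)-(1+q+q^2)\,\mathrm{Cat}_{k-1}(q)\bigr).
\]
Now $\mathrm{Cat}_n(q)=1+(n-1)q+\binom{n-1}2q^2+\cdots$ is monic of degree
$\binom n2$. Hence the coefficient of $q^3$ above is $-1$. The leading
coefficient is $+1$, because $\binom k2>\binom{k-1}2+2$.
\end{proof}

\section{Appendix}

We prove the vanishing used in Lemma~\ref{layers}. The argument was suggested by
the work of Bezrukavnikov and Riche \cite{BR} on the components of the Steinberg
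variety.

\begin{proposition}\label{vanishing}
Let $\phi:W\to\overline{\mathbb O}_\mu$ be a log resolution with
$W\setminus D=\mathbb O_\mu$. Then
\begin{equation}\label{van}
R^i\phi_*\bigl(\Omega^p_W(\log D)(-eD)\bigr)=0\qquad
\text{for }i>p\text{ and }e\in\{0,1\}.
\end{equation}
\end{proposition}

\subsection{Reduction to Schubert cells}
For a complex $M$ of mixed Hodge modules \cite{Sa}, put
$\Hdg(M)=\bigoplus_p\operatorname{gr}^F_{-p}\mathrm{DR}(M)[2p]$. This functor is
triangulated and commutes with proper direct images. It sends $\mathbb Q_Z$ to
$\bigoplus_p\underline\Omega_Z^p[p]$. Let $j$ be the inclusion of a smooth locally
closed subset, and let $(W,D)$ be a log resolution of its closure. Then
\begin{gather*}
\Hdg(j_!\mathbb Q)=\bigoplus_pR\phi_*\Omega_W^p(\log D)(-D)[p],\\
\Hdg(j_*\mathbb Q)=\bigoplus_pR\phi_*\Omega_W^p(\log D)[p],
\end{gather*}
and these two complexes are Grothendieck dual. So \eqref{van} says that
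$\Hdg(j_!\mathbb Q)$ and its dual have no homology in negative degrees. It follows
that \eqref{van} holds for a smooth subset if it holds for the strata of a
stratification.

By \cite{Lu}, the pair $(\overline{\mathbb O}_\mu,\mathbb O_\mu)$ is open in the
pair $(\overline{\mathrm{Gr}}{}^\mu,\mathrm{Gr}^\mu)$. The preimage of the latter
in the affine flag variety is locally its product with a smooth variety. So the
sheaves in \eqref{van} pull back locally to direct summands of the corresponding
sheaves for the preimage. The preimage of $\mathrm{Gr}^\mu$ is a union of Schubert
cells. It is therefore enough to prove \eqref{van} for a Schubert cell.

\subsection{Bott-Samelson varieties}
Let $w$ have length $\ell$. The Bott-Samelson resolution $\phi:W\to X_w$ is the
variety of galleries $(F_0,\dots,F_\ell)$ of a fixed reduced type, with $F_0$ the
base flag. Its boundary $D$ is the union of the divisors $F_{j-1}=F_j$. Let
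$\phi':W'\to X_{w^{-1}}$ and $D'$ belong to the reversed word. The inclusion of a
cell is an affine map, so $j_!\mathbb Q[\ell]$ and $j_*\mathbb Q[\ell]$ are single
mixed Hodge modules. Their graded de Rham complexes have no cohomology in
positive degrees, which means that
\begin{equation}\label{nakano}
R^i\phi'_*\bigl(\Omega^p_{W'}(\log D')(-eD')\bigr)=0\qquad\text{for }i+p>\ell .
\end{equation}

Let $\mathbf I$ be the Iwahori subgroup. The scheme
$\overline{\mathbf Iw\mathbf I}$ is faithfully flat over $X_w$ and over
$X_{w^{-1}}$, through $g\mapsto g\mathbf I$ and $g\mapsto g^{-1}\mathbf I$. The
pairs $(W,D)$ and $(W',D')$ have the same pullback to it. Let $\mathcal T$ and
$\mathcal T'$ be the pullbacks of their logarithmic tangent bundles.

\begin{lemma}\label{duality}
We have $\mathcal T^*\cong\mathcal T'$.
\end{lemma}

\begin{proof}
Let $\mathfrak L=z^{-m}\g[[z]]/z^{m+1}\g[[z]]$ with $m$ large. The constant term of
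the trace form is nondegenerate on $\mathfrak L$. Let
$\mathfrak b_j\subset\mathfrak L\otimes\cO$ be the Iwahori subalgebra of $F_j$, and
let $\mathfrak n_j=\mathfrak b_j^\perp$. Define the subsheaves
$\mathfrak s_j=\mathfrak b_{j-1}+\mathfrak b_j$ and
$\mathfrak c_j=\mathfrak b_{j-1}\cap\mathfrak b_j$.

The algebras $\mathfrak b_{j-1}$ and $\mathfrak b_j$ differ only inside one copy of
$\mathfrak{sl}_2=\langle\mathsf e,\mathsf h,\mathsf f\rangle$. Near the divisor
$F_{j-1}=F_j$, with local equation $u$, we may write
$\mathfrak b_{j-1}=\langle\mathsf h,\mathsf e\rangle$ and
$\mathfrak b_j=\langle\mathsf h+2u\mathsf f,\ \mathsf e-u\mathsf h-u^2\mathsf f\rangle$
in this copy. Then
\[
\mathfrak s_j=\langle\mathsf h,\mathsf e,u\mathsf f\rangle,\qquad
\mathfrak c_j=\langle2\mathsf e-u\mathsf h\rangle,\qquad
\mathfrak c_j^\perp=\langle\mathsf e,\ \mathsf h+u\mathsf f\rangle .
\]
Thus $\mathfrak c_j$ is a subbundle, $\mathfrak c_j^\perp\subseteq\mathfrak s_j$, and
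\begin{equation}\label{graded}
\mathfrak c_j^\perp/\mathfrak n_{j-1}\longrightarrow\mathfrak s_j/\mathfrak b_{j-1}
\end{equation}
is an isomorphism. The same is clear away from the divisor, where the two Borel
subalgebras of $\mathfrak{sl}_2$ are opposite.

The computation of $\mathfrak s_j$ also shows that a logarithmic vector field on
galleries is a sequence $\zeta_j\in\mathfrak L/\mathfrak b_j$, $0\le j\le\ell$,
with $\zeta_j-\zeta_{j-1}\in\mathfrak s_j$. The sheaf $\mathcal T$ consists of the
sequences with $\zeta_0=0$, and $\mathcal T'$ of those with $\zeta_\ell=0$.

Given a local section of $\mathcal T$, choose a common lift $\theta_j$ of
$\zeta_{j-1}$ and $\zeta_j$ for each $j\ge1$. It is unique modulo $\mathfrak c_j$.
Put $\theta_0=0$. The differences $\theta_{j+1}-\theta_j\in\mathfrak b_j$ identify
$\mathcal T$ with the cokernel of the difference map
\[
\bigoplus_{j=1}^{\ell}\mathfrak c_j\longrightarrow\bigoplus_{j=0}^{\ell-1}\mathfrak b_j .
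\]
Dually, $\mathcal T^*$ consists of the sequences
$\zeta_j\in\mathfrak L/\mathfrak n_j$ with $\zeta_\ell=0$ and
$\zeta_j-\zeta_{j-1}\in\mathfrak c_j^\perp$. Reduction modulo $\mathfrak b_j$ maps
$\mathcal T^*$ to $\mathcal T'$. Filter both sheaves by the conditions
$\zeta_j=\dots=\zeta_\ell=0$. On the graded pieces, the map is \eqref{graded}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanishing}]
By Lemma~\ref{duality},
$\wedge^p\mathcal T^*\cong\wedge^{\ell-p}\mathcal T'^*\otimes\det\mathcal T'$. The
line bundle $\omega_{W'}(D')$ is pulled back from $X_{w^{-1}}$ \cite{Ku}, so the
factor $\det\mathcal T'$ does not affect the vanishing of direct images. By flat
base change, \eqref{nakano} for $(\ell-p)$-forms is exactly \eqref{van} for
$p$-forms.
\end{proof}

\section{Tables}

Row $\lambda$ of each table gives the coefficients of $\nab s^{(2)}_\lambda[X;t]$
in the $2$-Schur basis. The signs are those of Theorem~\ref{kschur}.

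\medskip
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
$k=2$ & $1^3$ & $21$\\ \hline\hline
$1^3$ & & $-qt^3$\\ \hline
$21$ & $t$ & $qt+t^3$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c||c|c|c|}
\hline
$k=2$ & $1^4$ & $21^2$ & $2^2$\\ \hline\hline
$1^4$ & & & $q^2t^5$\\ \hline
$21^2$ & & $-qt^4$ & $-q^2t^3-qt^5$\\ \hline
$2^2$ & $t^2$ & $qt^2+qt^3+t^4+t^5$ & $q^2t^2+qt^3+qt^4+t^6$\\ \hline
\end{tabular}
\end{center}

\end{document}
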